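\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness and symmetry of CMC isometric immersions]{Finiteness and symmetry of constant mean curvature isometric immersions into $\s^2\times\R$ and $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian surface of non-constant curvature has only finitely many non-minimal constant mean curvature isometric immersions into $\s^2\times\R$ or $\h^2\times\R$, with a bound independent of the surface. We deduce that a non-minimal constant mean curvature surface whose metric has a local Killing field is invariant by a one-parameter group of ambient isometries. This extends the classification of Daniel, Domingos and Vit\'orio from metrics of constant curvature to all metrics with a continuous symmetry. For such metrics, when the curvature is not constant, the sharp number of immersions is $2$ in $\s^2\times\R$ and $4$ in $\h^2\times\R$. We give applications to the spaces $\E(\kappa,\tau)$ and to parallel mean curvature surfaces in $\s^2\times\s^2$ and $\h^2\times\h^2$.
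\end{abstract}

\maketitle

\section{Introduction}

How many constant mean curvature (CMC) isometric immersions can a given Riemannian surface have? In a $3$-dimensional space form, a simply connected CMC surface which is not totally umbilical belongs to a circle of isometric ones, its associate family. A symmetry of the metric may move the immersion along this circle. This happens for Smyth's surfaces \cite{Smyth}, which have a rotational metric but no continuous group of ambient symmetries.

Minimal surfaces in $\s^2\times\R$ and $\h^2\times\R$ also have an associate family. Sa Earp \cite{SaEarp} found isometric minimal surfaces in $\h^2\times\R$ which are not associate. Daniel \cite{Daniel15} classified the minimal surfaces of constant curvature, and proved that a metric of non-constant curvature gives at most six associate families.

Less is known when the mean curvature $H$ is not zero. Isometric surfaces with the same \emph{principal curvatures} were determined by G\'alvez, Mart\'inez and Mira \cite{GMM}; see also \cite{TU,Santiago}. Daniel, Domingos and Vit\'orio \cite[Theorem 3.3]{DDV} solved the problem for metrics of constant curvature $K$: one obtains vertical cylinders and, when $K=4H^2-1<0$, two surfaces in $\h^2\times\R$. By the correspondence of Torralbo and Urbano \cite{TU}, the general problem amounts to classifying the parallel mean curvature (PMC) surfaces of $\s^2\times\s^2$ and $\h^2\times\h^2$, which is listed as open in \cite{MTV}.

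Our purpose is to treat $H\neq0$ without assuming that $K$ is constant.

We first prove that a Riemannian surface of non-constant curvature has at most $N_0$ non-minimal CMC isometric immersions up to congruence, all values of $H$ counted together, where $N_0$ is an absolute constant (Theorem \ref{finite}). No completeness or symmetry is assumed. In particular these surfaces have nothing like an associate family.

We then show that three conditions on a non-minimal CMC surface are equivalent: the metric has a local Killing field; $K$ and the angle function are functionally dependent; the surface is invariant by a one-parameter group of ambient isometries (Theorem \ref{symmetry}). The first two hold trivially when $K$ is constant, and the classification of \cite{DDV} follows (Remark \ref{constant}). For symmetric metrics of non-constant curvature we find all the immersions (Theorem \ref{count}). There are at most two, except for an explicit family of metrics which have up to four in $\h^2\times\R$. These results pass to $\E(\kappa,\tau)$ (Theorem \ref{ekt}) and to PMC surfaces (Theorem \ref{pmc}). In $\h^2\times\h^2$ they produce complete PMC surfaces with non-constant intrinsic curvature and nowhere vanishing extrinsic normal curvature.

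We expect that two non-congruent immersions with $H\neq 0$ always force the metric to have a local Killing field, so that $N_0=4$. We do not prove this, and our proof gives no numerical value for $N_0$. We do show that the possible exceptions with equal mean curvatures depend on finitely many parameters (Proposition \ref{jets}).

Our starting point is a first order identity of \cite{DDV}. The plan of differentiating such an identity until the angle function is determined algebraically comes from \cite{Daniel15,DDV}. Instead of carrying out the elimination, we study the equations at a place where the angle function is infinite. Two differentiations are then enough.

Section \ref{s2} collects the equations. Section \ref{s3} proves the finiteness theorem, and Section \ref{s4} deals with symmetric metrics. Sections \ref{s5} and \ref{s6} contain the applications.

\section{The compatibility equations}\label{s2}

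Let $\M^2_c$ be the simply connected space form of curvature $c\neq0$ and dimension $2$. Surfaces are connected, and two immersions are \emph{congruent} if they differ by an ambient isometry. For a non-minimal CMC immersion $f:\Sigma\to\M^2_c\times\R$ we choose the unit normal $N$ so that $H>0$. We denote by $S$ the shape operator, by $h$ the height function and by $\nu$ the angle function, i.e., the vertical component of $N$. These objects and the metric are real analytic in conformal parameters.

Write $ds^2=\mu^2|dz|^2$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. A quantity $u$ has \emph{weight} $n$ if $u\,(\mu\,dz)^n$ does not depend on $z$. Its covariant derivatives
\begin{equation}\label{D}
Du=\frac2\mu\Big(\partial u-n\frac{\partial\mu}{\mu}u\Big),\qquad
\bar Du=\frac2\mu\Big(\bar\partial u+n\frac{\bar\partial\mu}{\mu}u\Big)
\end{equation}
have weights $n+1$ and $n-1$. They obey the Leibniz rule and
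\begin{equation}\label{comm}
\bar DDu-D\bar Du=2nKu.
\end{equation}
On functions, $\Delta=\bar DD$ and $\|\nabla u\|^2=Du\,\bar Du$. We set
\[a=Dh,\qquad P=2\mu^{-2}\langle S\partial_z,\partial_z\rangle,\qquad E=H^2-K,\qquad \rho=E+c\nu^2.\]
The weights of $a,\bar a,P,\bar P$ are $1,-1,2,-2$. The fundamental theorem of surfaces in $\M^2_c\times\R$, in the complex form of \cite{FM}, reads as follows.

\begin{theorem}[Daniel \cite{Daniel09}]\label{fund}
An $H$-CMC isometric immersion into $\M^2_c\times\R$ satisfies
\begin{gather}
a\bar a=1-\nu^2,\qquad P\bar P=\rho,\label{alg}\\
Da=2P\nu,\qquad \bar Da=2H\nu,\qquad D\nu=-Ha-P\bar a,\qquad \bar DP=c\nu a.\label{diff}
\end{gather}
Conversely, on a simply connected surface, every solution $(\nu,a,P)$ with $\nu$ real comes from an $H$-CMC isometric immersion, unique up to congruence.
\end{theorem}

Since $H\neq0$, $a$ vanishes on no open set, so $\nu$ and $dh$ determine $P$. With analyticity, this has two consequences.
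\begin{itemize}
\item Two immersions are congruent if and only if they have the same $H$ and $(\nu_2,dh_2)=\pm(\nu_1,dh_1)$ on some open set.
\item If the flow $\phi_t$ of a non-zero local Killing field preserves $\nu$ and $dh$, then $f\circ\phi_t=\Phi_t\circ f$ for ambient isometries $\Phi_t$ depending smoothly on $t$. Hence a non-zero ambient Killing field is everywhere tangent to $f$. When this last property holds we say that $f$ is \emph{invariant}.
\end{itemize}

Differentiating $P\bar P=\rho$ gives
\begin{equation}\label{DP}
\bar P\,DP=-DK-\gamma,\qquad \gamma=c\nu(3P\bar a+2Ha).
\end{equation}
We also need the following identities. The first two are immediate from \eqref{alg} and \eqref{diff}. The third can be obtained by applying $\bar D$ to \eqref{DP}.

\begin{proposition}[{\cite[Theorem 2.2 and Proposition 2.11]{DDV}}]
We have
\begin{gather}
(D\nu+Ha)(\bar D\nu+H\bar a)=\rho(1-\nu^2),\label{M1}\\
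\Delta\nu=(2K-4H^2-c-c\nu^2)\nu,\label{M2}\\
\begin{split}
\rho\Delta K+\|\nabla K\|^2&-2c\nu\langle\nabla K,3\nabla\nu+H\nabla h\rangle\\
&+6Hc(E-c\nu^2)\langle\nabla\nu,\nabla h\rangle+W=0,
\end{split}\label{M5}
\end{gather}
where $W=4H^2c\nu^2(E-2c+3c\nu^2)+4\rho(c+E)(K+2c\nu^2)$.
\end{proposition}

By \eqref{diff}, $\gamma=-c\nu(3D\nu+Ha)$ and $\langle\nabla\nu,\nabla h\rangle=-H(1-\nu^2)-\frac12(P\bar a^2+\bar Pa^2)$. So \eqref{M5} takes the form
\begin{multline}\label{M5c}
\rho\Delta K+DK\,\bar DK+\gamma\bar DK+\bar\gamma DK+3cH(c\nu^2-E)(P\bar a^2+\bar Pa^2)\\
+c^2w\nu^4+w_1\nu^2+w_0=0,
\end{multline}
where $w_0,w_1$ are polynomials in $K,H,c$, and
\begin{equation}\label{w}
w=8c+8E+6H^2=-8k-18H^2,\qquad k=K-4H^2-c.
\end{equation}

\section{CMC isometric immersions of surfaces with non-constant curvature}\label{s3}

We regard the equations above as a system over a differential field.

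\begin{definition}
A \emph{base field} is a field $F$ of characteristic $0$ with two commuting derivations $\partial,\bar\partial$, two elements $\mu\neq0$ and $K$, and a constant $c\neq0$. The operators $D,\bar D$ are defined by \eqref{D}. A \emph{solution} in a differential extension $L$ of $F$ is a tuple $(H,\nu,a,\bar a,P,\bar P)\in L^6$, with $H$ constant, which satisfies \eqref{alg}, \eqref{diff}, the formal conjugates of \eqref{diff}, \eqref{M2}, \eqref{M5c} and
\begin{equation}\label{nondeg}
H\,\nu\,a\,\bar a\,P\,\bar P\,D\nu\,\bar D\nu\neq0.
\end{equation}
Barred and unbarred letters are independent unknowns.
\end{definition}

The system is symmetric under the exchange of barred and unbarred symbols. It implies \eqref{DP} and \eqref{M1}. The next lemma is the main step.

\begin{lemma}\label{key}
If a solution has $H\in F$ and $k=K-4H^2-c\neq0$, then $\nu$ is algebraic over $F$.
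\end{lemma}

\begin{proof}
Assume the contrary. Then $L$ has a non-archimedean absolute value which is trivial on $F$ and satisfies $|\nu|>1$. We write $u\sim v$ when $|u-v|<1$. Put
\[\ep=\frac1\nu,\qquad \alpha=\frac{\bar P}{\bar a},\qquad X=\frac{H\bar P}{\bar a^2},\qquad V=\frac{H^2\ep^2}{X},\qquad G=\frac{\ep^3\bar DK}{\alpha}.\]
The product of $\alpha$ and $P/a$ is $\rho/(1-\nu^2)$, which has absolute value $1$. By symmetry we may therefore assume $|\alpha|\leq1$.

The derivation $\delta=2\mu^{-1}\ep\alpha\,\partial$ equals $\ep\alpha D$ on quantities of weight $0$, such as $\ep,X,V,G$. From $D\bar a=2H\nu$, $D\bar P=c\nu\bar a$ and the formula for $D\nu$ we get, with $\eta=\ep^2(X+E)$,
\begin{equation}\label{delta}
\begin{aligned}
\delta F&\subset\ep\alpha F,& \delta\alpha&\in(c-2X)\alpha+\ep\alpha^2F,\\
\delta\ep&=\ep(c-X+\eta),& \delta X&=X(c-4X),\\
\delta V&=V(c+2X+2\eta),\quad& \delta G&=G(2c-X+3\eta)+\ep^4\Delta K.
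\end{aligned}
\end{equation}
Moreover
\begin{align*}
H\bar Pa^2&=X(1-\nu^2)^2,& HP\bar a^2&=\nu^2\rho V,\\
\alpha\gamma&=c\nu\big(3\rho+2X(1-\nu^2)\big),& \bar\gamma&=c\nu\alpha(3-3\nu^2+2\nu^2V).
\end{align*}
So \eqref{M5c}, multiplied by $\ep^6/c$, becomes
\begin{multline}\label{Psi}
3(c-E\ep^2)\big((1-\ep^2)^2X+(c+E\ep^2)V\big)+\big(3c+3E\ep^2-2(1-\ep^2)X\big)G\\
+cw\ep^2+\ep^3\alpha(2V-3+3\ep^2)DK+\ep^4(g_1+g_2\ep^2)=0
\end{multline}
for some $g_1,g_2\in F$.

\medskip
\emph{Step 1: we have $X=H\ep x$ and $G=\ep^2Y$ with $x^2\sim-c$ and $|Y|\leq1$.}

For $j\geq0$, let $I_j$ be the $F[\ep,\alpha]$-module generated by the elements $X^iu$ with $0\leq i\leq j$ and $u\in\{\ep,X,V,G,XG\}$. By \eqref{delta}, $\delta(\ep I_j)\subset\ep I_{j+1}$. The elements of $I_j$ have absolute value at most $M\max(1,|X|)^j$, where
\[M=\max(|\ep|,|X|,|V|,|G|,|XG|).\]
Equation \eqref{Psi} shows that
\begin{equation}\label{e0}
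3cX+3c^2V+(3c-2X)G\in\ep I_0.
\end{equation}
Apply $\delta-(c-4X)$ to this relation. The term $3cX$ is annihilated. Modulo $\ep I_1$, the term in $V$ gives $18c^2XV=18c^2H^2\ep^2\equiv0$, and the coefficient of $G$ becomes
\[(3c-2X)(c+3X)-2X(c-4X)=(X+c)(2X+3c)=:g(X).\]
Applying $\delta$ once more, we obtain the two relations
\begin{equation}\label{e1}
g(X)G\in\ep I_1,\qquad \big((2c-X)g(X)+X(c-4X)g'(X)\big)G\in\ep I_2.
\end{equation}

Suppose $|X|\geq1$. Then $|V|<1$. If $|G|<1$, the left side of \eqref{e0} has absolute value $|X|=M$, which is impossible. Hence $|G|\geq1$ and $M=|XG|$. The first relation in \eqref{e1} gives $|g(X)|<|X|^2$, so $X\sim-c$ or $X\sim-3c/2$. In both cases $|g(X)|<1$ and $|X(c-4X)g'(X)|=1$. The second relation then gives $|G|\leq|\ep||G|$, a contradiction.

Therefore $|X|<1$ and $|g(X)|=1$, so $|G|\leq|\ep|M$ by \eqref{e1}. As $|XV|=|\ep|^2$, it follows that $M=\max(|X|,|V|)$. Now \eqref{e0} gives $|X+cV|<M$. Thus $|X|=|V|=M=|\ep|$, and Step 1 follows.

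\medskip
\emph{Step 2: $3Y\sim8k$.}

Let $\delta_1=\ep^{-1}\delta$. Then $\delta_1F\subset\alpha F$ and
\begin{equation}\label{delta1}
\begin{aligned}
\delta_1\ep&=c-H\ep x+\ep^2(E+H\ep x),\\
\delta_1x&=-3Hx^2-\ep x(E+H\ep x),\\
\delta_1Y&=HxY+\ep Y(E+H\ep x)+\ep\Delta K.
\end{aligned}
\end{equation}
Let $\mathcal R_0=F[\ep,x,x^{-1},Y]$ and $\mathcal R_1=\mathcal R_0[\alpha]$. These rings lie in the closed unit ball, and $\delta_1\mathcal R_0\subset\mathcal R_1$, $\delta\mathcal R_1\subset\mathcal R_1$. Dividing \eqref{Psi} by $\ep$ yields
\begin{equation}\label{Phi}
3Hc\Big(x+\frac cx\Big)+c\ep(w+3Y)-H\ep^2x(6c+3E+2Y)\in\ep^2\alpha\mathcal R_0+\ep^3\mathcal R_0.
\end{equation}
Since $\delta_1(\ep^2\mathcal R_1)\subset\ep\mathcal R_1$, applying $\delta_1$ gives
\[9H^2c(c-x^2)+c^2(w+3Y)\sim0.\]
With $x^2\sim-c$ and \eqref{w}, this is $3Y\sim8k$.

\medskip
\emph{Step 3: $Y\sim20k$.}

As $k\neq0$, Step 2 gives $|Y|=1$. So $\mathcal R_2=\mathcal R_0[Y^{-1}]$ lies in the closed unit ball, and $\alpha=\ep\bar DK/Y\in\ep\mathcal R_2$. Consequently $\delta_1\mathcal R_2\subset\mathcal R_2$, $\delta_1F\subset\ep\mathcal R_2$, and the left side of \eqref{Phi} belongs to $\ep^3\mathcal R_2$. Applying $\delta_1$ and using \eqref{delta1}, we find
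\begin{multline*}
9H^2c(c-x^2)+c^2(w+3Y)\\
-Hc\ep\Big(3E\Big(x-\frac cx\Big)+x(w+12c+6E+4Y)\Big)\in\ep^2\mathcal R_2.
\end{multline*}
Applying $\delta_1$ again and using $x^2\sim-c$, we get
\[-Hc^2x\big(54H^2+12(E+c)+w+Y\big)\sim0.\]
Since $E+c=-k-3H^2$ and $w=-8k-18H^2$, this is $Y\sim20k$.

\medskip
Steps 2 and 3 give $|52k|<1$. This is absurd, because $k$ is a non-zero element of $F$.
\end{proof}

\begin{proposition}\label{algebraic}
Let $F$ be a base field with $\partial K\neq0$. Every solution in an extension of $F$ is algebraic over $F$, and there are finitely many solutions in $F^6$.
\end{proposition}

\begin{proof}
Since $K$ is not constant, $k\neq0$. Lemma \ref{key}, applied to the base field $F(H)$, shows that $\nu$ is algebraic over $F(H)$. Hence so are $D\nu$ and $\bar D\nu$. Multiplying \eqref{M1} by $a$ and using $a\bar a=1-\nu^2$ gives a quadratic equation for $a$ with leading coefficient $H\bar D\nu\neq0$. Thus $a$ and $\bar a$ are algebraic over $F(H)$, and by \eqref{diff} so are $P$ and $\bar P$.

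Suppose that $H$ is transcendental over $F$. Embed $F(H,\nu,a,\bar a)$ in the field of Puiseux series in $1/H$ over an algebraic closure of $F$, with its usual absolute value, so that $|H|>1$. A derivation extends uniquely to an algebraic extension, so $\partial$ and $\bar\partial$ act on these series coefficientwise. Hence $|Du|,|\bar Du|\leq|u|$ for every $u$. From $\bar Da=D\bar a=2H\nu$ we get $|H\nu|^2\leq|1-\nu^2|$, which forces $|\nu|<1$. Then \eqref{M2} gives $|\Delta\nu|=|H|^2|\nu|>|\nu|$, a contradiction. This proves the first assertion.

For the second, regard the six unknowns as variables, and extend $\partial,\bar\partial$ to the ring $R=F[H,\nu,a,\bar a,P^{\pm1},\bar P^{\pm1}]$ by $\partial H=\bar\partial H=0$, \eqref{diff}, \eqref{DP} and their conjugates. Each solution in $F^6$ is a homomorphism $R\to F$ which commutes with the derivations. If there were infinitely many, some irreducible component of their Zariski closure would contain infinitely many of them. The prime ideal $\mathfrak p$ of this component is the intersection of the kernels of the solutions lying on it, so it is stable under $\partial$ and $\bar\partial$. The fraction field of $R/\mathfrak p$ is then a differential extension of $F$, in which the classes of the variables form a solution. By the first assertion the component has dimension $0$, a contradiction.
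\end{proof}

\begin{theorem}\label{finite}
There is an integer $N_0$ with the following property. For every $c\neq0$, every Riemannian surface of non-constant curvature has, up to congruence, at most $N_0$ non-minimal CMC isometric immersions into $\M^2_c\times\R$, all values of the mean curvature counted together.
\end{theorem}

\begin{proof}
Assume that one such immersion exists, so that the metric is real analytic. Let $F$ be the fraction field of the ring of complex valued real analytic functions on a conformal disc of the surface. It is a base field with $\partial K\neq0$.

The angle function of an immersion is not constant. Otherwise $K$ would be constant, by \eqref{M2} if $\nu\neq0$ and by \eqref{M1} if $\nu=0$. Hence $\nu$, $a$ and $D\nu$ are non-zero in $F$, and so is $P$ because $\bar DP=c\nu a$. Thus \eqref{nondeg} holds. Non-congruent immersions give distinct solutions in $F^6$, so there are finitely many by Proposition \ref{algebraic}.

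If there were no uniform bound, there would be base fields $F_j$ with $\partial K\neq0$ and at least $j$ solutions in $F_j^6$. The axioms of a base field, the condition $\partial K\neq0$ and the existence of $j$ distinct solutions are first order statements. By \L o\'s's theorem, a non-principal ultraproduct of the $F_j$ would be a base field contradicting Proposition \ref{algebraic}.
\end{proof}

The hypothesis on $K$ cannot be removed. The flat plane, and the hyperbolic planes of curvature $K\in(c,0)$ when $c<0$, have infinitely many non-congruent immersions \cite{DDV}.

\section{CMC surfaces with an intrinsic symmetry}\label{s4}

\subsection{Invariant immersions and examples}

Invariant CMC surfaces have been described by Bour-type formulas in \cite{SET,SaEarp,COP}. We need a version which covers all one-parameter groups at once.

\begin{lemma}\label{bour}
Let $ds^2=d\sigma^2+U(\sigma)^2d\theta^2$ on a rectangle, with $U>0$, and let $H>0$. The $H$-CMC isometric immersions into $\M^2_c\times\R$ for which $\nu\not\equiv0$ and $\nu$, $dh$ do not depend on $\theta$ are exactly those given by
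\begin{equation}\label{data}
\nu=\frac{y'}U,\qquad dh=\frac{2Hy+b}{U}\,d\sigma+\ell\,d\theta,
\end{equation}
where $y(\sigma)$ is a non-constant real analytic function, $b,\ell\in\R$, and for some $C\in\R$
\begin{equation}\label{star}
U^2=C-cy^2=y'^2+(2Hy+b)^2+\ell^2.
\end{equation}
In particular,
\begin{equation}\label{ode}
y''+(4H^2+c)y+2Hb=0.
\end{equation}
\end{lemma}

\begin{proof}
For $u=u(\sigma)$ of weight $n$ we have $Du=u'-nuU'/U$ and $\bar Du=u'+nuU'/U$. Since $dh$ is closed, $\ell=h_\theta$ is constant. Write $a=\zeta/U$ with $\zeta=Uh_\sigma-i\ell$. The equation $\bar Da=2H\nu$ reads $\zeta'=2H\nu U$, so $\zeta$ is not constant.

By \eqref{diff}, $\bar D(4HP-ca^2)=0$; this is the holomorphicity of the Abresch--Rosenberg differential \cite{AR}. Hence $4HU^2P=q_0+c\zeta^2$ for a constant $q_0$. With $Q=4H^2U^2$, the equation $Da=2P\nu$ becomes
\[Q\zeta'-Q'\zeta=(q_0+c\zeta^2)\zeta'.\]
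It integrates to $Q=-c\zeta^2+q_1\zeta+q_0$. Thus the real function $Q$ is a quadratic polynomial in the real non-constant function $Uh_\sigma$, with leading coefficient $-c$. Completing the square gives $Uh_\sigma=2Hy+b$ and $U^2=C-cy^2$. Then $\nu=y'/U$, and the second equality in \eqref{star} is $a\bar a=1-\nu^2$. Differentiating it gives \eqref{ode}.

Conversely, assume \eqref{star}. Define $\nu$ and $a$ by \eqref{data}, let $q_0$ be the constant term of $4H^2U^2$ as a polynomial in $\zeta$, and set $P=(q_0+c\zeta^2)/(4HU^2)$. Reversing the computation gives $a\bar a=1-\nu^2$ and the formulas for $Da$, $\bar Da$ and $\bar DP$. Differentiating $a\bar a=1-\nu^2$ gives the formula for $D\nu$, and \eqref{comm} applied to $a$ gives $P\bar P=\rho$. So Theorem \ref{fund} applies.
\end{proof}

Replacing $\ell$ by $-\ell$ amounts to composing with $\theta\mapsto-\theta$. When $\ell\neq0$, it gives a second immersion which is not congruent to the first. Some metrics have more.

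\begin{example}[Metrics with four immersions into $\h^2\times\R$]\label{four}
Let $c=-1$, $0<H<\frac12$, $m=\sqrt{1-4H^2}$ and $C\geq-\min(m^2,4H^2)$. Endow $\R^2$ with the complete metric
\begin{equation}\label{exotic}
d\sigma^2+U^2d\theta^2,\qquad U^2=C+\cosh^2m\sigma=(C+1)+\sinh^2m\sigma.
\end{equation}
Its curvature is $K=-m^2+m^2C(C+1)U^{-4}$, which is not constant if $C\neq0$. Both $y=\cosh m\sigma$ and $y=\sinh m\sigma$ satisfy \eqref{star} with $b=0$. We obtain $H$-CMC isometric immersions $f^\pm$ and $g^\pm$ with data
\begin{align*}
f^\pm:\quad\nu&=\frac{m\sinh m\sigma}U,& dh&=\frac{2H\cosh m\sigma}U\,d\sigma\pm\sqrt{C+m^2}\,d\theta,\\
g^\pm:\quad\nu&=\frac{m\cosh m\sigma}U,& dh&=\frac{2H\sinh m\sigma}U\,d\sigma\pm\sqrt{C+4H^2}\,d\theta.
\end{align*}
They are pairwise non-congruent if $C>-\min(m^2,4H^2)$. No reparametrization makes $f^\pm$ congruent to $g^\pm$, since the angle function vanishes somewhere for the former and nowhere for the latter.

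For $C=0$ these are the two non-flat surfaces of \cite[Theorem 3.3]{DDV}: the helicoidal surface, with $\nu=m\tanh m\sigma$, and the Abresch--Rosenberg--Leite (ARL) surface, with $\nu=m$. For $C\neq0$ they are non-minimal analogues of Sa Earp's isometric pairs \cite{SaEarp}.
\end{example}

\subsection{Classification}

\begin{theorem}\label{symmetry}
For a non-minimal CMC immersion $f:\Sigma\to\M^2_c\times\R$, the following are equivalent:
\begin{enumerate}
\item[(a)] some open subset of $\Sigma$ carries a non-zero Killing field;
\item[(b)] $dK\wedge d\nu=0$;
\item[(c)] $f$ is invariant.
\end{enumerate}
In this case $f$ is part of a vertical cylinder, or is locally given by Lemma \ref{bour} on a dense open set. If $K$ is not constant, every local Killing field of $\Sigma$ preserves $\nu$ and $dh$.
\end{theorem}

\begin{proof}
If (c) holds, the ambient Killing field restricts to a Killing field of $\Sigma$ which preserves $\nu$ and $dh$. It is not zero, since the zeros of an ambient Killing field have codimension at least $2$. This gives (a) and the local description.

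Assume (a). If $K$ is constant, (b) is trivial. Otherwise let $\phi_t$ be the flow of a local Killing field, defined on a small disc for small $t$. By Theorem \ref{finite}, the immersions $f\circ\phi_t$ fall into finitely many congruence classes. So $(\nu\circ\phi_t,\phi_t^*dh)$ takes finitely many values, and it is constant by continuity. This proves the last assertion. As $K$ is preserved too, (b) holds on the disc, hence everywhere.

Assume (b). If $\nu$ is constant, $f$ is part of a vertical cylinder or of an ARL surface (\cite{ER}, see \cite[Corollary 2.8]{DDV}), and these are invariant. Otherwise we work on a small open set where $d\nu\neq0$ and $\rho\neq0$. There $K$ and $\rho$ are analytic functions of $\nu$, and a prime will denote $d/d\nu$. Put $u=c\nu^2$ and $J=\langle\nabla\nu,\nabla h\rangle$. By \eqref{M1} and \eqref{M2},
\[\|\nabla\nu\|^2=(\rho-H^2)(1-\nu^2)-2HJ,\qquad \Delta\nu=(u-2\rho-2H^2-c)\nu.\]
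So \eqref{M5} reads $A(\nu)J+B(\nu)=0$, where, with $Z=\rho K''+K'^2-6c\nu K'$,
\begin{align*}
A&=-2H\big(Z+c\nu K'-3c(\rho-2u)\big)=2H\rho^2\Big(\frac{\rho'+c\nu}{\rho}\Big)',\\
B&=\rho K'\Delta\nu+Z(\rho-H^2)(1-\nu^2)+W.
\end{align*}

We claim that $A\not\equiv0$. Otherwise $B\equiv0$ and $\rho'=\beta\rho-c\nu$ for a constant $\beta$. Then $K'=3c\nu-\beta\rho$ and $Z=c(3\rho-9u+\beta\nu\rho)$, so
\begin{multline*}
B=\rho(3u-\beta\nu\rho)(u-2\rho-2H^2-c)+(3\rho-9u+\beta\nu\rho)(\rho-H^2)(c-u)\\
+4H^2u(\rho+2u-2c)+4\rho(c+\rho-u)(H^2-\rho+3u).
\end{multline*}
If $\beta=0$, then $\rho=\rho_0-u/2$, and $B$ is a polynomial in $\nu$ with leading term $\frac94c^3\nu^6$. If $\beta\neq0$, then $\rho=\rho_0e^{\beta\nu}+c\nu/\beta+c/\beta^2$. When $\rho_0=0$, $B$ is a polynomial with leading term $-2c^3\nu^5/\beta$. When $\rho_0\neq0$, $\rho$ is transcendental over $\R(\nu)$, while $B$ is cubic in $\rho$ with leading coefficient $2\beta\nu-4$. In each case $B\not\equiv0$, which proves the claim.

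On a smaller open set, $J$, $\|\nabla\nu\|^2$ and $\Delta\nu$ are therefore functions of $\nu$. The level curves of $\nu$ are parallel and have constant curvature, so $ds^2=d\sigma^2+U(\sigma)^2d\theta^2$ with $\nu=\nu(\sigma)$. Finally, $h_\sigma=J/\nu_\sigma$ and $h_\theta^2=U^2(1-\nu^2-h_\sigma^2)$ depend only on $\sigma$. Thus $\partial_\theta$ preserves $\nu$ and $dh$, and (c) holds.
\end{proof}

In the sequel we use the fact that an entire function of exponential type without zeros has the form $Ae^{m\sigma}$.

\begin{theorem}\label{count}
Let $c=\pm1$, and let $\Sigma$ be a Riemannian surface of non-constant curvature with a non-zero local Killing field. All the non-minimal CMC isometric immersions of $\Sigma$ into $\M^2_c\times\R$ have the same mean curvature $H>0$, and one of the following holds:
\begin{itemize}
\item there are at most two up to congruence, and if there are two they are locally given by Lemma \ref{bour} with the same $y,b$ and opposite values of $\ell$;
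\item $c=-1$, $H<\frac12$, and on some open set the metric is \eqref{exotic} with $C\neq0$ and each immersion is congruent to one of $f^+,f^-,g^+,g^-$.
\end{itemize}
Hence there are at most two immersions into $\s^2\times\R$ and at most four into $\h^2\times\R$. Both bounds are attained.
\end{theorem}

\begin{proof}
Choose coordinates in which $ds^2=d\sigma^2+U^2d\theta^2$. By Theorem \ref{symmetry}, every immersion is given on this chart by Lemma \ref{bour}. Take two of them, with data $(H,y,b,\ell)$ and $(\tilde H,\tilde y,\tilde b,\tilde\ell)$. By \eqref{ode}, $y$ and $\tilde y$ extend to entire functions of exponential type. By \eqref{star}, $y^2-\tilde y^2$ is constant.

If this constant is zero, we may assume $\tilde y=y$ after changing the sign of $(\tilde\nu,d\tilde h)$. As $y$ is not constant, \eqref{ode} gives $\tilde H=H$ and $\tilde b=b$. Then \eqref{star} gives $\tilde\ell=\pm\ell$.

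If it is not zero, then $y+\tilde y=Ae^{m\sigma}$ and $y-\tilde y=Be^{-m\sigma}$, where $A,B,m$ are real and non-zero. By \eqref{ode}, $4H^2+c=4\tilde H^2+c=-m^2$ and $b=\tilde b=0$. In particular $c=-1$. After translating $\sigma$, rescaling $\theta$, changing signs and possibly exchanging the two immersions, we have $y=\cosh m\sigma$ and $\tilde y=\sinh m\sigma$. This is Example \ref{four}. The same argument shows that the function $y$ of any third immersion is $\pm\cosh m\sigma$ or $\pm\sinh m\sigma$.

Example \ref{four} attains the bound four. For $c=1$, take $y=\sin(\sqrt{4H^2+1}\,\sigma)$, $b=0$ and $C>4H^2+1$ in Lemma \ref{bour}. Then $\ell\neq0$, and $K$ is not constant because $U$ is periodic, positive and non-constant. This gives two immersions.
\end{proof}

\begin{remark}\label{constant}
Let us recover \cite[Theorem 3.3]{DDV}. If $K$ is constant and $\nu\not\equiv0$, Theorem \ref{symmetry} gives \eqref{star} with $U''=-KU$. Write $(U+\sqrt{-c}\,y)(U-\sqrt{-c}\,y)=C$. Either one factor vanishes or both are exponentials, so $y''=-Ky$. Hence $K=4H^2+c$, $b=0$ and $\ell^2=C-y'^2-Ky^2$. If $c>0$, then $y$ is a sine function of amplitude $\sqrt{C/c}$ and $\ell^2=-4H^2C/c<0$, which is impossible. So we may take $c=-1$. If $C\neq0$, then $\nu=y'/U$ is constant and we get the ARL surface. If $C=0$, then $U=|y|$, and $\ell^2\geq0$ leaves only $K=-m^2<0$ with, up to normalization, $y=e^{m\sigma}$ or $y=\cosh m\sigma$. These are the ARL surface and the helicoidal surface.
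\end{remark}

\section{CMC surfaces in $\E(\kappa,\tau)$}\label{s5}

Let $\tau\neq0$ and $\kappa\neq4\tau^2$. We recall the sister correspondence \cite[Theorem 5.2]{Daniel07}. Let $\Sigma$ be an oriented simply connected Riemannian surface, with rotation $J$ by $\pi/2$. Let $H\in\R$ and $H_*=\sqrt{H^2+\tau^2}$, and denote by $T$ the tangent part of the vertical field. For a suitable constant $\vartheta$, the map
\[(S,T,\nu)\longmapsto\big(e^{\vartheta J}(S-HI)+H_*I,\ e^{\vartheta J}T,\ \nu\big)\]
is a bijection from the data of the $H$-CMC isometric immersions of $\Sigma$ into $\E(\kappa,\tau)$ to those of the $H_*$-CMC isometric immersions into $\M^2_{\kappa-4\tau^2}\times\R$. On both sides the data determine the immersion up to congruence, and $(S,-T,-\nu)$ gives a congruent immersion. Since $H_*>0$, minimal surfaces are included in the next statement.

\begin{theorem}\label{ekt}
Let $\tau\neq0$ and $\kappa\neq4\tau^2$.
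\begin{enumerate}
\item A Riemannian surface of non-constant curvature has at most $2N_0$ CMC isometric immersions into $\E(\kappa,\tau)$ up to congruence.
\item Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{symmetry} are equivalent for every CMC surface in $\E(\kappa,\tau)$.
\item For an oriented surface with non-constant curvature and a non-zero local Killing field, $H^2$ is determined by the metric. For each $H$ there are at most four immersions, and at most two if $4H^2+\kappa\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By analyticity we may work on a disc. Only $H$ and $-H$ give the same $H_*$, so (1) follows from Theorem \ref{finite}. The correspondence preserves the metric and $\nu$, and a local Killing field preserves the data of an immersion if and only if it preserves those of its sister. So (2) follows from Theorem \ref{symmetry}. Finally, (3) follows from Theorem \ref{count}, whose second case requires $4H_*^2+\kappa-4\tau^2=4H^2+\kappa<0$.
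\end{proof}

\section{Parallel mean curvature surfaces in $\s^2\times\s^2$ and $\h^2\times\h^2$}\label{s6}

\subsection{Preliminaries and examples}

Let $c=\pm1$. An $H$-PMC immersion is one whose mean curvature vector is parallel of length $H>0$. Let $\Sigma$ be a simply connected Riemannian surface. By \cite[Theorem 1]{TU} and \cite[Section 5.4]{DDV}, the congruence classes of $H$-PMC isometric immersions of $\Sigma$ into $\M^2_c\times\M^2_c$ correspond bijectively to the unordered pairs of congruence classes of $H$-CMC isometric immersions into $\M^2_c\times\R$. The two classes coincide exactly when the PMC immersion factors through a totally geodesic $\M^2_c\times\R$. The extrinsic normal curvature satisfies $|\overline K^\perp|=\frac12|\nu_1^2-\nu_2^2|$. The surfaces with $\overline K^\perp\equiv0$ are classified in \cite[Theorem 3]{TU}, and they are invariant unless they factor in this way.

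\begin{example}
With the notation of Example \ref{four}, let $\mathcal C_{H,C}:\R^2\to\h^2\times\h^2$ correspond to the pair $\{f^+,g^+\}$. It is a complete $H$-PMC immersion with
\[|\overline K^\perp|=\frac{1-4H^2}{2(C+\cosh^2m\sigma)}>0.\]
Its curvature is not constant if $C\neq0$. For $C=0$ it is the immersion $\mathcal A_{\mathrm{id}}$ of \cite{DDV}, up to reparametrization.
\end{example}

\subsection{Classification}

\begin{theorem}\label{pmc}
Let $\Sigma$ be a simply connected Riemannian surface of non-constant curvature. Up to congruence, it has at most $N_0(N_0+1)/2$ non-minimal PMC isometric immersions into $\M^2_c\times\M^2_c$. If $\Sigma$ has a non-zero local Killing field, each of them is one of the following:
\begin{itemize}
\item an invariant CMC immersion into a totally geodesic $\M^2_c\times\R$;
\item a Torralbo--Urbano immersion with $\overline K^\perp\equiv0$, corresponding to the two values $\pm\ell\neq0$ in Lemma \ref{bour};
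\item when $c=-1$ and $H<\frac12$, an immersion congruent on some open set to an isometric reparametrization of $\mathcal C_{H,C}$, with $C\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
The bound follows from Theorem \ref{finite}. With a Killing field, Theorem \ref{count} shows that the pair consists of two equal classes, or of two immersions differing only by the sign of $\ell$, or of one of $f^\pm$ and one of $g^\pm$. The reflection $\theta\mapsto-\theta$ exchanges $f^+$ with $f^-$ and $g^+$ with $g^-$. The reflection $\sigma\mapsto-\sigma$ exchanges the classes of $f^+$ and $f^-$, and fixes those of $g^+$ and $g^-$. So the four mixed pairs are reparametrizations of $\{f^+,g^+\}$.
\end{proof}

\subsection{A remark on surfaces without symmetry}

We do not know whether every pair of non-congruent $H$-CMC isometric immersions has a metric with a local Killing field. By \cite[Theorem 3]{TU}, a counterexample would have $\nu_1^2\not\equiv\nu_2^2$. Although CMC germs depend on arbitrary functions, such pairs depend on finitely many parameters.

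\begin{proposition}\label{jets}
Fix $c$ and $H>0$. Divide the pairs $f_1,f_2$ of $H$-CMC isometric immersions of a surface with $\nu_1^2\not\equiv\nu_2^2$ into two classes, according to whether $P_1DP_2-P_2DP_1$ vanishes identically or not. Within each class, the germ of $(ds^2,f_1,f_2)$ at a point of a dense open set is determined, up to isometry and congruences, by the value of $\mathbf u=(\nu_j,a_j,P_j,DP_j)_{j=1,2}$ at that point.
\end{proposition}

\begin{proof}
Write $[v]=v_1-v_2$. Applying $\bar D$ to \eqref{DP} and using \eqref{comm} shows that $|DP|^2+\Delta K$ is a polynomial $\Pi$ in $\nu,a,\bar a,P,\bar P$. Hence
\[[\bar P\,DP+\gamma]=0,\qquad [\,|DP|^2-\Pi\,]=0.\]
Applying $D$ expresses $[\bar P\,D^2P]$ and $[\overline{DP}\,D^2P]$ as polynomials in $\mathbf u$ and $\bar{\mathbf u}$. Where $P_1DP_2-P_2DP_1\neq0$, this linear system determines $D^2P_1$ and $D^2P_2$. If $P_1DP_2-P_2DP_1\equiv0$, then where $\nu_1^2\neq\nu_2^2$ we have $DP_j=\beta P_j$, with $c[\nu^2]\beta=-[\gamma]$.

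In both cases $D\mathbf u$ and $\bar D\mathbf u$ are fixed rational functions of $\mathbf u$ and $\bar{\mathbf u}$. So along each geodesic issuing from the point, in a parallel frame, $\mathbf u$ solves a fixed ordinary differential equation. This determines $\mathbf u$ and $K$ in normal coordinates. The Jacobi equation then determines the metric, and Theorem \ref{fund} determines the immersions.
\end{proof}

\end{document}
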